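\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Di}{\slashed{D}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\p}{\partial}
\newcommand{\var}{\vartheta}
\newcommand{\epsi}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
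\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}

\title[Defect modes up to the gap edges]{Defect modes up to the gap edges for dislocated periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An adiabatic dislocation of amplitude $\delta\ll1$ opens a gap at a Dirac point of a one-dimensional periodic Schr\"odinger operator. Away from the edges of this gap, Drouot, Fefferman and Weinstein matched the defect modes with the $2N+1$ eigenvalues of an effective Dirac operator.

We count the modes in the \emph{whole} gap. If the Dirac operator has no threshold resonance, there are exactly $2N+1$. If it has one, then there are $2N+2$ unless an explicit coefficient vanishes, and the additional mode lies at a distance of order $\delta^3$ from an edge. If the Dirac mass vanishes and the gap opens at higher order, there is exactly one mode. The counting theorem needs no smoothness, and it allows inverse-square tails of the domain wall up to a sharp constant. The proofs rely on a Pr\"ufer angle that converges uniformly on the closed gap.
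\end{abstract}

\maketitle

\section{Introduction}

A junction between two crystals can trap waves. Suppose that the crystals are obtained by breaking a symmetry at a Dirac point in two opposite ways. The trapped waves are then governed by a Dirac operator whose mass changes sign, a mechanism that goes back to Jackiw--Rebbi \cite{JR} and Su--Schrieffer--Heeger \cite{SSH}. Fefferman, Lee-Thorp and Weinstein \cite{FLW} justified it for a continuous model: each eigenvalue of the Dirac operator produces a defect mode. Drouot, Fefferman and Weinstein \cite{DFW} proved the converse, outside neighborhoods of the gap edges whose size is a fixed fraction of the gap.

Later work developed the topological side of the model \cite{Dr1,Go} and its honeycomb analog \cite{Dr2}. The indices of \cite{Dr1,Go} are spectral flows, so they do not give the number of modes of an individual operator. Counts in an entire gap are available for sharp junctions, see \cite{Ko,Fe}; for compactly supported defects see \cite{BR}. For the adiabatic model, we know of no result that covers the zones excluded in \cite{DFW}.

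This article treats these zones. Their content depends on whether the Dirac operator has a threshold resonance, a property that also affects its dispersive decay \cite{EKS}. In the resonant case they generally contain a defect mode that corresponds to no Dirac eigenvalue.

\subsection{Description of the model}
Let $V,W$ and $\kappa$ be bounded real functions, with $\kappa$ close to $\pm1$ near $\pm\infty$. With $D_x=-i\p_x$, we consider the following operators on $L^2(\R)$, with domain $H^2(\R)$:
\[
P_0=D_x^2+V,\qquad P_{\pm\delta}=P_0\pm\delta W,\qquad \PP_\delta=P_0+\delta\kappa(\delta x)W .
\]
The potential $V$ is invariant under translation by $1/2$, while $W$ changes sign. Each eigenvalue $E_\star$ of $P_0$ on antiperiodic functions, $u(x+1)=-u(x)$, is then double, and $(\pi,E_\star)$ is a Dirac point; see \cite{FLW,DFW}. Write $\av f=\int_0^1f$. We fix a solution $\phi$ of $P_0\phi=E_\star\phi$ that is multiplied by $i$ or $-i$ under translation by $1/2$. After scaling it and possibly conjugating it,
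\[
\av{|\phi|^2}=1,\qquad \nu:=2\Im(\bar\phi\phi')>0,\qquad m:=\av{W\phi^2}\ge0 .
\]
In the notation of \cite{DFW}, the constants $\nu$ and $m$ are $|\nu_\star|$ and $|\var_\star|$.

Let $E_-(\delta)\le E_+(\delta)$ be the two antiperiodic eigenvalues of $P_\delta$ that issue from $E_\star$. The possibly empty interval
\[
\GG_\delta=\big(E_-(\delta),E_+(\delta)\big),\qquad E_\pm(\delta)=E_\star\pm m\delta+O(\delta^2),
\]
is a gap in the essential spectrum of $\PP_\delta$. Up to a constant unitary matrix, the effective Dirac operator is
\[
\Di=\nu\sigma_2D_y+m\kappa(y)\sigma_3 .
\]
When $m>0$, under the hypotheses below, its spectrum in $(-m,m)$ consists of simple eigenvalues $\var_{-N}<\dots<\var_N$ with $\var_{-j}=-\var_j$; see \S\ref{sec:dirac}. We call $\Di$ \emph{resonant} if
\begin{equation}\label{eq:res}
\Di\alpha=m\alpha\quad\text{has a solution }\alpha\not\equiv0\text{ with }\alpha(y)=o(|y|^{1/2})\text{ as }|y|\to\infty .
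\end{equation}
If $y(\kappa-\sgn y)$ is integrable, this means that there is a bounded solution.

The main theorem of \cite{DFW} and its corollary assume that $V,W,\kappa$ are smooth, that $\kappa=\pm1$ near $\pm\infty$, and that $m>0$. For fixed $\var_\sharp\in(\var_N,m)$ and small $\delta$, they give exactly $2N+1$ eigenvalues of $\PP_\delta$ in $[E_\star-\var_\sharp\delta,E_\star+\var_\sharp\delta]$, with complete expansions in $\delta$. We ask:
\begin{itemize}
\item How many eigenvalues does $\PP_\delta$ have in all of $\GG_\delta$?
\item What happens for rough or slowly decaying data, or when $m=0$?
\end{itemize}

\subsection{Main results}
Our hypotheses are the following.
\begin{enumerate}
\item[(H1)] $V,W\in L^\infty(\R,\R)$ satisfy $V(x+1/2)=V(x)$ and $W(x+1/2)=-W(x)$.
\item[(H2)] $(\pi,E_\star)$ is a Dirac point of $P_0$.
\item[(H3)] $\kappa\in L^\infty(\R,\R)$, and there are real constants $c^\pm$ with $8m^2c^\pm<\nu^2$ such that
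\begin{equation}\label{eq:wall}
\kappa(y)=\pm\Big(1-\frac{c^\pm}{y^2}\Big)+r(y)\ \text{ for }\pm y\ge1,\qquad \lim_{R\to\infty}R\int_{|y|\ge R}|r|=0 .
\end{equation}
\end{enumerate}
For instance, (H3) holds for every bounded measurable $\kappa$ with $\kappa=\sgn y+o(y^{-2})$.

\begin{theorem}\label{thm:1}
Assume \textup{(H1)--(H3)}. There is $\delta_0>0$ such that the following holds for $\delta\in(0,\delta_0)$.
\begin{itemize}
\item[(A)] If $m>0$ and $\Di$ is not resonant, then $\PP_\delta$ has exactly $2N+1$ eigenvalues in $\GG_\delta$. They satisfy $E_{\delta,j}=E_\star+\var_j\delta+o(\delta)$, $|j|\le N$.
\item[(B)] If $m>0$ and $\Di$ is resonant, then the eigenvalues of $\PP_\delta$ in $\GG_\delta$ are $2N+1$ eigenvalues as in \textup{(A)}, together with at most one at distance $o(\delta)$ from each edge.
\item[(C)] If $m=0$ and $\GG_\delta\ne\emptyset$, then $\PP_\delta$ has exactly one eigenvalue in $\GG_\delta$. Its distance to the midpoint is $o(|\GG_\delta|)$.
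\end{itemize}
\end{theorem}

\begin{cor}\label{cor:1}
Assume \textup{(H1)}, and let $\kappa\in L^\infty(\R,\R)$ satisfy \eqref{eq:wall}. There is $E_0$ such that for all Dirac points with $E_\star\ge E_0$ and all $\delta\in(0,1]$, the gap $\GG_\delta$ is empty or contains exactly one eigenvalue of $\PP_\delta$. The counts in Theorem \ref{thm:1} hold with one $\delta_0$ for all Dirac points at which \textup{(H3)} is satisfied.
\end{cor}

The next theorem decides whether the additional modes in (B) exist. We assume:
\begin{enumerate}
\item[(H4)] $\kappa$ is absolutely continuous, $\kappa(\pm\infty)=\pm1$, and $\int_\R(1+y^2)|\kappa'|<\infty$.
\end{enumerate}
This implies (H3). The state $\alpha$ in \eqref{eq:res} then has non-zero limits at $\pm\infty$. We take it real, with $|\alpha(+\infty)|^2+|\alpha(-\infty)|^2=1$. For a $1$-periodic function $f$, let $\II f$ be the primitive of $f-\av f$ with mean zero. Define
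\begin{equation}\label{eq:qs}
\fq=\frac1\nu\Im\big\langle W\bar\phi^2\,\II(W\phi^2)\big\rangle,\qquad
\fs=-\frac2\nu\Im\big\langle|\phi|^2\big(\II(W\phi^2)+W\,\II(\phi^2)\big)\big\rangle,
\end{equation}
\begin{equation}\label{eq:Gamma}
\Gamma=-\fq\int_\R(1-\kappa^2)|\alpha|^2\,dy-m\fs\int_\R\big((1-\kappa)\alpha_1^2+(1+\kappa)\alpha_2^2\big)\,dy .
\end{equation}

\begin{theorem}\label{thm:2}
Assume \textup{(H1), (H2), (H4)}, that $m>0$, and that $\Di$ is resonant. There are two real functions $\Gamma_\pm(\delta)$, defined in \eqref{eq:Gpm}, with the following properties for small $\delta$.
\begin{itemize}
\item[(A)] The additional eigenvalue near $E_\pm(\delta)$ exists if and only if $\pm\Gamma_\pm(\delta)>0$. In that case it equals
\[
E_\pm(\delta)\mp\frac{2m}{\nu^2}\,\delta\,\Gamma_\pm(\delta)^2\big(1+o(1)\big).
\]
\item[(B)] Both $\Gamma_+(\delta)$ and $\Gamma_-(\delta)$ equal $\Gamma\delta+o(\delta)$.
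\item[(C)] If $\kappa'$ is a Schwartz function, then $\Gamma_\pm(\delta)$ have complete asymptotic expansions in powers of $\delta$.
\end{itemize}
In particular, if $\Gamma\ne0$ then $\PP_\delta$ has exactly $2N+2$ eigenvalues in $\GG_\delta$. The additional one lies at distance $2m\Gamma^2\nu^{-2}\delta^3(1+o(1))$ from the upper edge if $\Gamma>0$, and from the lower edge if $\Gamma<0$.
\end{theorem}

\begin{cor}\label{cor:2}
Let $V=0$ and $E_\star=\pi^2$. Assume \textup{(H1), (H4)}, $m>0$ and $|\kappa|\le1$. For small $\delta$, the number of eigenvalues of $\PP_\delta$ in $\GG_\delta$ is $2N+2$ if $\Di$ is resonant, and $2N+1$ otherwise.
\end{cor}

For example, the Dirac operator associated with
\begin{equation}\label{eq:tanh}
\PP_\delta=D_x^2+2\delta\tanh\Big(\frac{\delta x}{2\pi}\Big)\cos(2\pi x),\qquad E_\star=\pi^2,
\end{equation}
has one eigenvalue, but $\PP_\delta$ has two in $\GG_\delta$. The second is $E_-(\delta)+\delta^3/(18\pi^4)+o(\delta^3)$. Resonances also occur under the hypotheses of \cite{DFW}: by Lemma \ref{lem:exist}, any wall of that paper with $|\kappa|\le1$ becomes resonant after a suitable dilation. So the one-to-one correspondence of \cite{DFW} does not extend to the whole gap in general.

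Our last result shows that neither part (B) of Theorem \ref{thm:1} nor the constant in (H3) can be improved.

\begin{theorem}\label{thm:3}
Let $V=0$. In each statement below, $W$ is a trigonometric polynomial and $m=1$.
\begin{itemize}
\item[(A)] For each $n\in\{1,2,3\}$, there are $W$, $E_\star$ and a smooth wall $\kappa$, equal to $\pm1$ near $\pm\infty$, such that $\Di$ is resonant and $\PP_\delta$ has exactly $2N+n$ eigenvalues in $\GG_\delta$ for all small $\delta$.
\item[(B)] There are $W$, $E_\star$ and a step function $\kappa$ for which $N=0$ and the number of eigenvalues in $\GG_\delta$ takes each of the values $1,2,3$ for arbitrarily small $\delta$.
\item[(C)] There are $W$, $E_\star$ and a smooth $\kappa$ satisfying \eqref{eq:wall} with $8m^2c^\pm=\nu^2$, such that $\Di$ has finitely many eigenvalues in $(-m,m)$ while $\PP_\delta$ has infinitely many in $\GG_\delta$ for all small $\delta$.
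\end{itemize}
\end{theorem}

\subsection{Overview and strategy}
The resolvent estimates of \cite{DFW} degenerate at the gap edges. We work instead with the directions of decaying solutions, which have limits there.
\begin{itemize}
\item[(A)] In \S\ref{sec:2} we rewrite the eigenvalue problem as a planar Hamiltonian system. A Floquet transformation makes its coefficients exactly constant at $\pm\infty$.
\item[(B)] In \S\ref{sec:3} we define the angle $\Theta_\delta$ between the solutions that decay at $-\infty$ and at $+\infty$. It increases with the energy, and eigenvalues occur where $\Theta_\delta\in\pi\Z$. The main step is its uniform convergence on the \emph{closed} gap.
\item[(C)] Resonance means that the limiting angle belongs to $\pi\Z$ at the edges. In \S\ref{sec:4} we compute the correction. It has the same sign at both edges, so exactly one eigenvalue enters the gap. The examples are in \S\ref{sec:5}.
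\end{itemize}

The tools are classical. Lemma \ref{lem:ric} is a version of Hille's non-oscillation argument \cite{Hi} that is uniform in the parameters. Averaged Pr\"ufer angles at band edges, and the critical inverse-square constant, come from work of Rofe-Beketov, Schmidt \cite{Sc} and Kr\"uger--Teschl \cite{KT}, which decides whether a fixed gap contains finitely many eigenvalues. Angles between decaying solutions were used for dislocations in \cite{Go}. We also use Jost solutions \cite{DT} and higher-order averaging \cite{SVM}. The quadratic law in Theorem \ref{thm:2} is the usual one for an eigenvalue leaving a one-dimensional threshold \cite{Si,KS}; see \cite{DVW} for the edge of a fixed periodic gap. Here the gap closes as $\delta\to0$, and the two edges must be followed together.

\subsection{Further perspectives}
For smooth walls, the first non-zero coefficient in the expansion of $\Gamma_\pm(\delta)$ decides whether a mode leaves the corresponding edge. We do not know whether all the coefficients can vanish. If they do, Theorem \ref{thm:2} shows that the additional mode, whenever it exists, is $O(\delta^\infty)$-close to the edge, but it does not show that the count stabilizes. It would also be interesting to treat the gap edges in the honeycomb model of \cite{Dr2}, where ODE methods are unavailable.

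\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item Superscripts $\pm$ refer to the half-lines $\pm y\ge0$. Subscripts $\pm$ refer to the upper and lower gap edges.
\item The $\sigma_j$ are the Pauli matrices, and $J=i\sigma_2=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Scalars are identified with multiples of $\Id$.
\item For $h\in\mathbb C$, $\Sigma(h)=\Re(h)\sigma_3+\Im(h)\sigma_1$.
\item $e(\theta)=(\cos\theta,-\sin\theta)^\top$, so that $Je(\theta)=e(\theta+\pi/2)$. We call $\theta$ the angle of the line $\R e(\theta)$.
\end{itemize}

\section{Preliminaries}\label{sec:2}

\subsection{Planar Hamiltonian systems}
Let $H,\tilde H$ be real symmetric $2\times2$ matrix functions. If $a'=JHa$ and $\tilde a'=J\tilde H\tilde a$, and if $\theta$ is the angle of $a\neq0$, then
\begin{equation}\label{eq:basic}
\theta'=e(\theta)\cdot He(\theta),\qquad \det(a,\tilde a)'=a\cdot(H-\tilde H)\tilde a .
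\end{equation}
Moreover $\det(e(\theta),e(\tilde\theta))=\sin(\theta-\tilde\theta)$. A change of unknown $a=Tv$ with $\det T=1$ preserves Wronskians, and replaces $H$ by
\begin{equation}\label{eq:gauge}
T^\top HT+JT^{-1}T' .
\end{equation}

The components of $\Phi=\sqrt2(\Re\phi,\Im\phi)^\top$ solve $P_0u=E_\star u$ and have Wronskian $\nu$. Set
\[
S=\nu^{-1}\Phi\Phi^\top=\nu^{-1}\big(|\phi|^2+\Sigma(\phi^2)\big).
\]
Under translation by $1/2$, the functions $|\phi|^2$ and $W\phi^2$ are invariant, while $\phi^2$ and $W|\phi|^2$ change sign. Hence
\begin{equation}\label{eq:S}
S(x+1/2)=J^\top S(x)J,\qquad \av S=\nu^{-1},\qquad \av{WS}=\nu^{-1}m\sigma_3 .
\end{equation}
Put $u(x)=\Phi(x)\cdot a(\delta x)$ and $u'(x)=\Phi'(x)\cdot a(\delta x)$. By variation of constants, the equation $\PP_\delta u=(E_\star+\delta z)u$ becomes
\begin{equation}\label{eq:sys}
a'(y)=J\big(z-\kappa(y)W(y/\delta)\big)S(y/\delta)\,a(y).
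\end{equation}
Eigenfunctions correspond to solutions $a\in L^2$. Replacing $S$ and $WS$ by their means gives $\nu\alpha'=J(z-m\kappa\sigma_3)\alpha$, which is the equation $\Di\alpha=z\alpha$. We refer to it as the case $\delta=0$.

\subsection{The Floquet normal form}
The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:floq}
For small $(\zeta,\tau)\in\R^2$, let $H=(\zeta-\tau W)S$. There is a unique pair $F(x;\zeta,\tau)$, $\bK(\zeta,\tau)$ close to $(\Id,0)$ with the following properties: $F$ is $1$-periodic in $x$, $\det F=1$, $\av F$ is scalar, $\bK$ is symmetric, and
\begin{equation}\label{eq:floq}
\p_xF=JHF-FJ\bK .
\end{equation}
Both are real-analytic in $(\zeta,\tau)$, and $\bK(\zeta,-\tau)=J^\top\bK(\zeta,\tau)J$. With $\fq,\fs$ as in \eqref{eq:qs} and some real constants $\fp,\fs'$,
\begin{gather}
F=\Id+J\,\II H+O(\zeta^2+\tau^2),\notag\\
\nu\bK=\zeta-\tau m\sigma_3+\fp\zeta^2+\fq\tau^2+\zeta\tau(\fs\sigma_3+\fs'\sigma_1)+O(|\zeta|^3+|\tau|^3).\label{eq:K2}
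\end{gather}
\end{lem}

We write
\[
K(\delta,z,t)=\delta^{-1}\bK(\delta z,\delta t),\qquad K^\pm=K(\delta,z,\pm1),\qquad F^\pm=F(\cdot\,;\delta z,\pm\delta).
\]
The function $K$ is analytic across $\delta=0$.

\subsection{The gap}\label{sec:gap}
Let $|z|\le|W|_\infty+1$. Then $\nu K^\pm=z\mp m\sigma_3+O(\delta)$, and this expansion can be differentiated in $z$. Since $K^-=J^\top K^+J$, there are real $k,\chi$ and $\rho\ge0$ with
\begin{equation}\label{eq:form}
e(\theta)\cdot K^\pm e(\theta)=k\mp\rho\cos(2\theta-\chi),\qquad \det K^\pm=k^2-\rho^2 .
\end{equation}
We have $\nu\p_zk=1+O(\delta)$ and $\nu\rho=m+O(\delta)$. The function $\nu\rho$ has Lipschitz constant $O(\delta)$ in $z$, and $\det K^+$ is strictly convex in $z$.

The monodromy matrix of $P_\delta-E_\star-\delta z$ is conjugate to $-e^{\delta JK^+}$. So the zeros of $\det K^+$ correspond to antiperiodic eigenvalues. Suppose that $\GG_\delta\ne\emptyset$. The numbers $z_\pm=(E_\pm(\delta)-E_\star)/\delta$ lie in $[-|W|_\infty,|W|_\infty]$, so they are the two zeros of $\det K^+$. By convexity they are simple, and $\det K^+<0$ between them.

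At a zero, $|k|=\rho$ and $\nu\p_z\det K^+=2k(1+O(\delta))$. Therefore $k(z_\pm)=\pm\rho(z_\pm)$, and $\rho>0$ on $[z_-,z_+]$. On this interval we can choose $\chi$ continuous, and define $\beta\in[0,\pi]$, $\lambda$ and $\mu$ by
\[
k=\rho\cos\beta,\qquad \lambda=2k,\qquad \mu=\rho\sin\beta=\sqrt{-\det K^\pm}.
\]
The relation $k(z_+)-k(z_-)=\rho(z_+)+\rho(z_-)$ and the derivative bounds give $\nu\rho=(\frac12+O(\delta))(z_+-z_-)$ on $[z_-,z_+]$. Consequently,
\begin{equation}\label{eq:beta}
\cos\beta=\hat z+O(\delta),\qquad \hat z:=\frac{2z-z_+-z_-}{z_+-z_-}\in[-1,1].
\end{equation}
This holds however small the gap is. If $m>0$, then $z_\pm=\pm m+O(\delta)$ is analytic in $\delta$, and we take $\chi=O(\delta)$.

Finally, set
\begin{equation}\label{eq:thinf}
\theta^+_\infty=\frac{\chi+\beta}2,\qquad \theta^-_\infty=\frac{\chi+\pi-\beta}2,\qquad e^\pm=e(\theta^\pm_\infty).
\end{equation}
By \eqref{eq:form}, the matrix of $K^\pm$ in the orthonormal basis $(e^\pm,Je^\pm)$ is $\left[\begin{smallmatrix}0&\pm\mu\\\pm\mu&\lambda\end{smallmatrix}\right]$. In particular $JK^\pm e^\pm=\mp\mu e^\pm$.

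\section{Counting eigenvalues in the whole gap}\label{sec:3}

\subsection{A Riccati equation}
The following lemma selects the decaying direction. Its constants do not degenerate as $\mu\to0$ or $\lambda\to0$.

\begin{lem}\label{lem:ric}
Let $c\in\R$ and $\Lambda>0$ satisfy $\Lambda^2c<1/2$. There are $\gamma\in(0,1/2)$, $A>0$ and $\epsi>0$ with the following property. Let $R\ge1$, $\mu\ge0$, $|\lambda|\le\Lambda$, and let $g_0,g_1,g_2\in L^1(R,\infty)$ be real and satisfy
\begin{equation}\label{eq:tail}
\Big|\int_y^\infty\Big(g_0(s)-\frac{\lambda c}{2s^2}\Big)ds\Big|\le\frac\epsi y\quad(y\ge R),\qquad \int_R^\infty|g_1|+|g_2|\le\epsi .
\end{equation}
Then the equation
\begin{equation}\label{eq:ric}
\omega'=g_0+2(\mu+g_1)\omega+(\lambda+g_2)\omega^2
\end{equation}
has exactly one solution on $[R,\infty)$ such that
\begin{equation}\label{eq:bounds}
|\omega(y)|\le A/y,\qquad \lambda\omega(y)\ge-\gamma/y .
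\end{equation}
\end{lem}

\begin{proof}
1. Replacing $\omega$ by $-\omega$ if necessary, we assume that $\lambda\ge0$. Let $\bar c=\max(c,0)$. Choose $\gamma<1/2$ so close to $1/2$ that $\gamma^2+\Lambda^2\bar c/2<\gamma$. Put $\eta=\gamma/\Lambda$ and $A=\eta+\Lambda|c|/2$. Then $\Lambda(\eta^2+\bar c/2)<\eta$, so we can fix $\epsi>0$ with
\[
\epsi':=(2+2A+A^2)\epsi<\eta-\Lambda(\eta^2+\bar c/2).
\]

2. For $n>R$, let $\omega_n$ solve \eqref{eq:ric} with $\omega_n(n)=0$. We claim that $-\eta/y<\omega_n(y)<A/y$ on $[R,n]$. By continuity, it suffices to prove this at a point $y$ with $\omega_n(y)\neq0$, assuming the non-strict inequalities on $[y,n]$. Let $y_1\in(y,n]$ be the first zero of $\omega_n$ after $y$. Then
\[
\omega_n(y)=-\int_y^{y_1}e^{-2\mu(s-y)}\lambda\Big(\omega_n^2+\frac c{2s^2}\Big)ds+\mathcal E,\qquad |\mathcal E|\le\frac{\epsi'}y .
\]
Indeed, the terms with $g_1,g_2$ contribute at most $(2A+A^2)\epsi/y$. The term with $g_0-\lambda c/(2s^2)$ contributes at most $2\epsi/y$, by the second mean value theorem.

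If $\omega_n(y)>0$, we discard $-\lambda\omega_n^2$ and get $y\,\omega_n(y)\le\Lambda|c|/2+\epsi'<A$. If $\omega_n(y)<0$, then $-\eta/s\le\omega_n(s)\le0$ on $[y,y_1]$, and $-y\,\omega_n(y)\le\Lambda(\eta^2+\bar c/2)+\epsi'<\eta$. The claim follows. By the Arzel\`a--Ascoli theorem, a subsequence of $\omega_n$ converges to a solution satisfying \eqref{eq:bounds}.

3. Let $\omega,\tilde\omega$ be two such solutions. Their difference $d$ solves
\[
d'=\big(2\mu+2g_1+(\lambda+g_2)(\omega+\tilde\omega)\big)d .
\]
The coefficient is at least $-2\gamma/y$ plus an integrable function. Hence $|d(y)|\ge C^{-1}|d(R)|y^{-2\gamma}$. Since $d=O(1/y)$ and $2\gamma<1$, we conclude that $d=0$.
\end{proof}

\subsection{The matching phase}\label{sec:phase}
Assume (H1)--(H3), and let $z\in[z_-,z_+]$. On $\pm y\ge0$, substitute $a=F^\pm(y/\delta)v$ in \eqref{eq:sys}. By \eqref{eq:gauge} and \eqref{eq:floq},
\begin{equation}\label{eq:half}
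v'=J(K^\pm+Q^\pm)v,\qquad Q^\pm(y)=-(\kappa(y)\mp1)\,\big(W(F^\pm)^\top SF^\pm\big)(y/\delta).
\end{equation}
For $\delta=0$ and $m>0$, we take $F^\pm=\Id$ and $Q^\pm=-(\kappa\mp1)m\sigma_3/\nu$.

For $y\ge0$, write $v(\pm y)=v_1(y)\big(e^\pm\pm\omega(y)Je^\pm\big)$. Then $\omega$ solves \eqref{eq:ric}, and
\begin{equation}\label{eq:v1}
v_1'=-\big(\mu+g_1+(\lambda+g_2)\omega\big)v_1 .
\end{equation}
Here $g_0,\pm g_1,g_2$ are the $11$, $12$, $22$ entries of $Q^\pm(\pm y)$ in the basis $(e^\pm,Je^\pm)$.

We check the hypotheses of Lemma \ref{lem:ric}, with $c=c^\pm$. By (H3) there is $\Lambda>2m/\nu$ with $\Lambda^2c^\pm<1/2$, and $|\lambda|\le2\rho\le\Lambda$ for small $\delta$. By \eqref{eq:wall}, for $y\ge1$,
\[
g_0(y)=\big(c^\pm y^{-2}\mp r(\pm y)\big)\,G^\pm(\pm y/\delta),\qquad G^\pm:=\pm e^\pm\cdot W(F^\pm)^\top SF^\pm e^\pm .
\]
The function $G^\pm$ is periodic and uniformly bounded. We have $\pm\av{WS}=k-K^\pm+O(\delta)$ and $e^\pm\cdot K^\pm e^\pm=0$. Therefore $\av{G^\pm}=\lambda/2+O(\delta)$, and an integration by parts gives
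\[
\Big|\int_y^\infty\Big(g_0-\frac{\lambda c^\pm}{2s^2}\Big)ds\Big|\le\frac{C\delta}y+C\int_{|s|\ge y}|r| .
\]
Also $|Q^\pm|\le C|\kappa\mp1|$, which is integrable on $\pm y\ge0$. Thus \eqref{eq:tail} holds with one $R$ for all small $\delta\ge0$ and all $z\in[z_-,z_+]$.

Let $\omega^\pm$ be the solution given by Lemma \ref{lem:ric}, and let $v^\pm$ be a corresponding non-zero solution of \eqref{eq:half}. We fix the continuous determination $\theta^\pm(y)$ of its angle by
\[
\theta^\pm(\pm y)=\theta^\pm_\infty\pm\arctan\omega^\pm(y),\qquad y\ge R .
\]
From \eqref{eq:bounds} and \eqref{eq:v1},
\begin{equation}\label{eq:decay}
|v^\pm(\pm y)|\le C|v^\pm(\pm R)|\,y^\gamma e^{-\mu(y-R)},\qquad y\ge R .
\end{equation}

\begin{lem}\label{lem:cont}
Consider a sequence of systems $v'=J(K^\pm+Q^\pm)v$, with $K^\pm$ given by \eqref{eq:form} and $k=\rho\cos\beta$. Suppose that $(\rho,\beta,\chi)$ converges, possibly with $\rho\to0$, and that $Q^\pm$ converges weak-$*$ in $L^\infty$. Suppose also that these systems and their limit satisfy the hypotheses of Lemma \ref{lem:ric} with the same $c,\Lambda,R$. Then $\theta^\pm(0)$ converges to the value associated with the limit system.
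\end{lem}

\begin{proof}
By \eqref{eq:basic}, the angles are uniformly Lipschitz. They are bounded at $y=\pm R$. So every subsequence has a further subsequence that converges locally uniformly. Uniform convergence of the angles and weak convergence of $Q^\pm$ allow us to pass to the limit in the integrated angle equation. The bounds \eqref{eq:bounds} also pass to the limit. The uniqueness in Lemma \ref{lem:ric} then identifies the limit.
\end{proof}

Let $a^\pm$ be the solution of \eqref{eq:sys} equal to $F^\pm(y/\delta)v^\pm$ on $\pm y\ge0$. Let $\tilde\theta^\pm=\theta^\pm(0)+O(\delta)$ be the angle of $a^\pm(0)$. The \emph{matching phase} is
\[
\Theta_\delta(z)=\tilde\theta^--\tilde\theta^+,\qquad z\in[z_-,z_+].
\]
It is unchanged if we add $2\pi$ to $\chi$. When $m>0$, the same construction defines $\Theta_0$ on $[-m,m]$.

\begin{prop}\label{prop:main}
Assume \textup{(H1)--(H3)}, and let $\delta$ be small with $\GG_\delta\neq\emptyset$.
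\begin{enumerate}
\item The function $\Theta_\delta$ is continuous and strictly increasing on $[z_-,z_+]$. For $z\in(z_-,z_+)$, the number $E_\star+\delta z$ is an eigenvalue of $\PP_\delta$ if and only if $\Theta_\delta(z)\in\pi\Z$, and it is then simple. The same holds for $\Theta_0$ and $\Di$ when $m>0$.
\item As $\delta\to0$, uniformly for $z\in[z_-,z_+]$,
\[
\Theta_\delta(z)=\begin{cases}\Theta_0(m\hat z)+o(1)&\text{if }m>0,\\ \arcsin\hat z+o(1)&\text{if }m=0.\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
1. Continuity follows from Lemma \ref{lem:cont}. In the open gap we have $\mu>0$, so $a^\pm$ decays exponentially at $\pm\infty$ by \eqref{eq:decay}. Two solutions that are square integrable on a half-line have a constant integrable Wronskian, so they are proportional. This gives the eigenvalue criterion and simplicity.

Now integrate the second identity in \eqref{eq:basic} over each half-line, for two nearby values of $z$. Dominated convergence, justified by \eqref{eq:decay}, yields
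\begin{equation}\label{eq:deriv}
\p_z\Theta_\delta=\sum_\pm\frac1{|a^\pm(0)|^2}\int_{\pm y\ge0}a^\pm\cdot S(y/\delta)a^\pm\,dy>0 .
\end{equation}
The integrals are positive because $a\cdot Sa=u^2/\nu$. For $\delta=0$, replace $S$ by $1/\nu$.

2. It suffices to consider sequences $\delta\to0$ along which $\hat z$ converges. By \eqref{eq:beta}, $\beta$ tends to $\arccos\hat z$. By \eqref{eq:S}, $Q^\pm$ tends weak-$*$ to $-(\kappa\mp1)m\sigma_3/\nu$.

If $m>0$, then $\rho\to m/\nu$ and $\chi\to0$. The limit system is the Dirac equation at energy $m\hat z$, and Lemma \ref{lem:cont} applies.

If $m=0$, then $\rho\to0$. Along a subsequence, $\chi$ converges modulo $2\pi$. The limit system is $v'=0$, for which $\theta^\pm\equiv\theta^\pm_\infty$. By Lemma \ref{lem:cont} and \eqref{eq:thinf}, $\Theta_\delta$ tends to $\pi/2-\beta=\arcsin\hat z$, whatever the limit of $\chi$.
\end{proof}

\subsection{The Dirac operator}\label{sec:dirac}
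Let $m>0$. The map $\alpha\mapsto\sigma_1\alpha$ exchanges solutions of the Dirac equation at energies $z$ and $-z$, and sends the angle $\theta$ to $\pi/2-\theta$. By \eqref{eq:thinf}, $\theta^\pm(y)$ transforms in the same way. So $\Theta_0$ is odd. Proposition \ref{prop:main} gives the description of the eigenvalues of $\Di$ stated in the introduction, with
\begin{equation}\label{eq:N}
\Theta_0(\var_j)=j\pi,\qquad N\pi<\Theta_0(m)\le(N+1)\pi .
\end{equation}

\begin{lem}\label{lem:resonant}
The operator $\Di$ is resonant if and only if $\Theta_0(m)=(N+1)\pi$.
\end{lem}

\begin{proof}
By \eqref{eq:decay}, the solution $a^\pm$ at $z=m$ is $o(|y|^{1/2})$ at $\pm\infty$. It suffices to show that it is, up to a factor, the only such solution. We treat $+\infty$; the other end is symmetric. The equation reads
\begin{equation}\label{eq:thr}
\nu\alpha_1'=m(1+\kappa)\alpha_2,\qquad \nu\alpha_2'=-m(1-\kappa)\alpha_1 .
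\end{equation}
Suppose that $\alpha=o(y^{1/2})$. Since $\int_y^\infty|1-\kappa|=O(1/y)$, a dyadic sum in the second equation shows that $\alpha_2$ equals a constant plus $o(y^{-1/2})$. The constant is zero, since otherwise $\alpha_1$ would grow linearly. Hence the Wronskian of two such solutions tends to zero, and they are proportional.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:1} and Corollary \ref{cor:1}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:main}, the eigenvalues in $\GG_\delta$ correspond bijectively to the integers $j$ such that
\begin{equation}\label{eq:count}
\Theta_\delta(z_-)<j\pi<\Theta_\delta(z_+).
\end{equation}
If $m>0$, then $\Theta_\delta(z_\pm)\to\pm\Theta_0(m)$. By \eqref{eq:N}, for small $\delta$ every $|j|\le N$ satisfies \eqref{eq:count}, and no $|j|\ge N+2$ does. By Lemma \ref{lem:resonant}, $j=\pm(N+1)$ can satisfy \eqref{eq:count} only when $\Di$ is resonant. The convergence is uniform and $\Theta_0$ is strictly increasing, so the solution of $\Theta_\delta(z)=j\pi$ tends to $\Theta_0^{-1}(j\pi)$. This limit is $\var_j$ for $|j|\le N$, and $\pm m$ for $j=\pm(N+1)$. This proves (A) and (B).

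If $m=0$, then $\Theta_\delta(z_\pm)\to\pm\pi/2$. Only $j=0$ satisfies \eqref{eq:count}, and the corresponding $\hat z$ tends to $0$. This proves (C).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Let $E_\star\to\infty$. In the variables $(\sqrt{E_\star}u,u')$, the transfer matrix of $P_0-E_\star$ over $[0,x]\subset[0,1]$ is a rotation by $\sqrt{E_\star}x$, up to $O(E_\star^{-1/2})$. At $x=1/2$ it has eigenvalues $\pm i$, so it is close to $J$ or $-J$, and its eigenvectors are close to multiples of $(1,\pm i)$. It follows that $|\phi|\to1$ uniformly and that $\nu\sim2\sqrt{E_\star}$.

Thus $S=O(1/\nu)$. Lemma \ref{lem:floq} therefore applies uniformly in the variables $(\zeta/\nu,\tau/\nu)$, and every $O(\delta)$ in \S\ref{sec:gap} becomes $O(\delta/\nu)$. Uniformly for $\delta\le1$, we get $\rho=O(1/\nu)$ and $Q^\pm=O(|\kappa\mp1|/\nu)$. Hence \eqref{eq:tail} holds for large $\nu$, with fixed $\Lambda$ and $R$.

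The argument for $m=0$ in Proposition \ref{prop:main} now applies along any sequence with $\nu\to\infty$, and gives $\Theta_\delta(z_\pm)\to\pm\pi/2$. This proves the first claim. The argument also covers $\delta=0$, so at these Dirac points $N=0$ and $\Di$ is not resonant whenever $m>0$. Only finitely many Dirac points remain, and the second claim follows.
\end{proof}

\begin{rmk}
Away from the edges, no rate of decay is needed. Suppose only that $\kappa$ is bounded, that $\kappa(\pm\infty)=\pm1$, and that $m>0$. Restrict to $|z|\le\var_\sharp<m$, where $\mu$ is bounded below. Fix a small $\eta>0$, and then a large $R$. For $y\ge R$, the right side of \eqref{eq:ric} has the sign of $\omega$ at $\omega=\pm\eta$, and its $\omega$-derivative is at least $\mu$ on $[-\eta,\eta]$. So exactly one solution stays in $[-\eta,\eta]$, and $v_1$ decays exponentially. With this replacement for Lemma \ref{lem:ric}, the proofs above give $\Theta_\delta\to\Theta_0$ uniformly on $[-\var_\sharp,\var_\sharp]$. The interior count of \cite{DFW} therefore holds for all such walls, provided that $\var_\sharp$ is not an eigenvalue of $\Di$.
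\end{rmk}

\section{Threshold resonances}\label{sec:4}

In this section the hypotheses of Theorem \ref{thm:2} hold. In particular, $(1+|y|)(|\kappa-\sgn y|+|\kappa'|)$ is integrable.

\subsection{Jost solutions}\label{sec:jost}
We now let the Floquet transformation follow the wall: $a=F(y/\delta;\delta z,\delta\kappa(y))\,v$. By \eqref{eq:gauge} and Lemma \ref{lem:floq}, the system \eqref{eq:sys} becomes
\begin{equation}\label{eq:slow}
v'=JH_\delta v,\qquad H_\delta=K(\delta,z,\kappa(y))+\delta\kappa'(y)L,\qquad L=JF^{-1}\p_\tau F=\II(WS)(y/\delta)+O(\delta).
\end{equation}
On $y\ge0$, put $Q=H_\delta-K^+$. It depends continuously on $(\delta,z)$, including at $\delta=0$, for the norm $\int(1+y)|Q|$. Given a multiple $f_\infty$ of $e^+$, the function $v^+=e^{-\mu y}f$ solves \eqref{eq:slow} if
\begin{equation}\label{eq:volt}
f(y)=f_\infty-\int_y^\infty e^{(y-s)(JK^++\mu)}JQ(s)f(s)\,ds .
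\end{equation}
Since $(JK^++\mu)^2=2\mu(JK^++\mu)$, the exponential has norm at most $C(1+\min(s-y,1/\mu))$ for $s\ge y$. By iteration, \eqref{eq:volt} has a unique bounded solution. This solution depends continuously on $(\delta,z)$ for $z$ in the closed gap, and it tends to $f_\infty$ uniformly in these parameters. When $\mu=0$, it is Lipschitz with respect to $Q$ and $K^+$. It is then the only solution of \eqref{eq:slow} with limit $f_\infty$, because a solution tending to $0$ has zero Wronskian with $v^+$. We construct $v^-$ on $y\le0$ in the same way.

In the open gap these solutions decay, so they correspond to multiples of the solutions $a^\pm$ of \S\ref{sec:phase}. By continuity, the same is true at the edges. Taking $\delta=0$, we see that the state $\alpha$ in \eqref{eq:res} has non-zero limits, proportional to $(1,0)^\top$ at $+\infty$ and to $(0,1)^\top$ at $-\infty$. By \eqref{eq:thr}, $\alpha_2$ is integrable at $+\infty$ and $\alpha_1$ is integrable at $-\infty$. Let $\alpha_+=\alpha$ and $\alpha_-=\sigma_1\alpha$ be the states at the two thresholds.

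Near each edge $z_\pm$, we take the limits $f_\infty$ to be fixed multiples of $e^+$ and $e^-$, chosen so that $v^+=v^-=\alpha_\pm$ at $(\delta,z)=(0,\pm m)$. We normalize $a^+$ and $a^-$ accordingly, and define
\begin{equation}\label{eq:Gpm}
\Gamma_\pm(\delta)=\nu\det(v^-,v^+)\big|_{z=z_\pm}=\nu\det(a^-,a^+)\big|_{z=z_\pm}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:2}}

\begin{proof}[Proof of \textup{(A)}]
1. At $z=z_\pm$, both $a^-(0)$ and $a^+(0)$ tend to $\alpha_\pm(0)$. Also $\Theta_\delta(z_\pm)\to\pm(N+1)\pi$. Hence
\begin{equation}\label{eq:edge}
\Theta_\delta(z_\pm)\mp(N+1)\pi=\frac{\Gamma_\pm(\delta)}{\nu|\alpha(0)|^2}\big(1+o(1)\big).
\end{equation}
Together with \eqref{eq:count}, this gives the existence criterion.

2. Let $\delta\to0$ and $z\to\pm m$ inside the gap, so that $\mu\to0$. We have $F=\Id+O(\delta)$ and $\av S=1/\nu$, and $f$ tends to $f_\infty$ uniformly in the parameters. Therefore
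\[
2\mu\int_0^\infty a^+\cdot S(y/\delta)a^+\,dy\longrightarrow\frac{|\alpha(+\infty)|^2}\nu ,
\]
and similarly on $y\le0$. By \eqref{eq:deriv} and the normalization of $\alpha$,
\[
\p_z\Theta_\delta=\frac{1+o(1)}{2\nu\mu|\alpha(0)|^2},\qquad \mu^2=-\det K^+=\Big(\frac{2m}{\nu^2}+o(1)\Big)|z-z_\pm| .
\]
Integrating from the edge, we obtain
\[
|\Theta_\delta(z)-\Theta_\delta(z_\pm)|=\frac{|z-z_\pm|^{1/2}}{\sqrt{2m}\,|\alpha(0)|^2}\big(1+o(1)\big).
\]
At the additional eigenvalue, $\Theta_\delta(z)=\pm(N+1)\pi$. Comparison with \eqref{eq:edge} gives $|z-z_\pm|=2m\nu^{-2}\Gamma_\pm(\delta)^2(1+o(1))$, as claimed.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
1. Fix $z=z_\pm(\delta)$, and replace $v$ by $e^{-\chi J/2}v$. This constant rotation is $\Id+O(\delta)$ and is analytic in $\delta$. It makes $K^+$ and $K^-$ diagonal, and it makes the limits of $v^+$ and $v^-$ equal to those of $\alpha_\pm$. We keep the notation $K$, $H_\delta$ for the rotated matrices.

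Write $z_\pm=\pm m+z_1\delta+O(\delta^2)$. The rotation removes the term $\fs'\sigma_1$ from \eqref{eq:K2}, so
\[
\nu K(\delta,z_\pm,t)=\pm m+\delta(z_1+\fp m^2+\fq t^2)-t(m\mp\delta m\fs)\sigma_3+O(\delta^2).
\]
This matrix is singular at $t=1$. Hence $z_1+\fp m^2+\fq=-m\fs$ at both edges, and
\begin{equation}\label{eq:Kedge}
\nu K(\delta,z_\pm,t)=\pm m-tm\sigma_3+\delta\big(\fq(t^2-1)-m\fs(1\mp t\sigma_3)\big)+O(\delta^2).
\end{equation}

2. By the Lipschitz dependence in \eqref{eq:volt}, $v^+=\alpha_\pm+O(\delta)$ uniformly on $y\ge0$, and $v^-=\alpha_\pm+O(\delta)$ uniformly on $y\le0$. At $y=0$, it follows that
\[
\det(v^-,v^+)=\det(v^-,\alpha_\pm)+\det(\alpha_\pm,v^+)+O(\delta^2).
\]
The two determinants on the right tend to zero at $-\infty$ and $+\infty$, respectively. By \eqref{eq:basic}, their sum is
\[
\int_{-\infty}^0v^-\cdot(H_\delta-H_0)\alpha_\pm+\int_0^\infty v^+\cdot(H_\delta-H_0)\alpha_\pm .
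\]
For every $\delta$, the matrix $K^+$ annihilates $\alpha_\pm(+\infty)$ and $K^-$ annihilates $\alpha_\pm(-\infty)$. The other component of $\alpha_\pm$ is integrable on the corresponding half-line. Therefore $(H_\delta-H_0)\alpha_\pm=O(\delta)$ in $L^1$. For the same reason, the remainder in \eqref{eq:Kedge} at $t=\kappa(y)$, applied to $\alpha_\pm$, is $O(\delta^2)$ in $L^1$. We deduce that
\begin{equation}\label{eq:var}
\Gamma_\pm(\delta)=\nu\int_\R\alpha_\pm\cdot(H_\delta-H_0)\alpha_\pm\,dy+O(\delta^2).
\end{equation}

3. For both signs, $|\alpha_\pm|=|\alpha|$ and $\alpha_\pm\cdot(1\mp\kappa\sigma_3)\alpha_\pm=(1-\kappa)\alpha_1^2+(1+\kappa)\alpha_2^2$. So \eqref{eq:slow}, \eqref{eq:Kedge} and \eqref{eq:var} give
\begin{equation}\label{eq:first}
\Gamma_\pm(\delta)=\delta\Gamma+\delta\nu\int_\R\alpha_\pm\cdot\II(WS)(y/\delta)\alpha_\pm\;\kappa'(y)\,dy+O(\delta^2).
\end{equation}
The function $\II(WS)$ is bounded and periodic with mean zero, and $\kappa'\in L^1$. By the Riemann--Lebesgue lemma, the integral tends to zero.
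\end{proof}

\begin{proof}[Proof of \textup{(C)}]
We keep the setting of (B). Let $\mathcal R$ be the class of symmetric matrices $M(x,y,\delta)$ that are $1$-periodic and measurable in $x$ and smooth in $(y,\delta)$, and whose $(y,\delta)$-derivatives of all orders decay rapidly in $y$, uniformly in $(x,\delta)$. Suppose that the system has Hamiltonian
\[
\KK(y,\delta)+\delta^nM(y/\delta,y,\delta),\qquad M\in\mathcal R,\quad n\ge1,
\]
where $\KK-K(\delta,z_\pm,\kappa)\in\mathcal R$. This holds with $n=1$ by \eqref{eq:slow}. Apply \eqref{eq:gauge} with
\begin{equation}\label{eq:T}
T=\exp\big(\delta^{n+1}J(\II M)(y/\delta,y,\delta)\big),
\end{equation}
where $\II$ acts in $x$. Modulo $\delta^{n+1}\mathcal R$, the term $JT^{-1}T'$ equals $-\delta^n(M-\av M)$, and conjugation by $T$ has no effect. So the new Hamiltonian has the same form, with $\KK+\delta^n\av M$ and $n+1$ in place of $\KK$ and $n$. Since $\det T=1$ and $T\to\Id$ at infinity, the Wronskian \eqref{eq:Gpm} is unchanged.

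After $n-1$ steps, dropping $\delta^nM$ changes the Wronskian by $O(\delta^n)$, by \eqref{eq:volt}. For the remaining Hamiltonian $\KK$, the kernel in \eqref{eq:volt} is $(\Id+(y-s)JK^+)J(\KK-K^+)$. It is smooth in $\delta$ up to $\delta=0$, and its $\delta$-derivatives decay rapidly in $s$. The same holds on $y\le0$. Hence the Wronskian is smooth in $\delta$, and Taylor's formula gives the expansion.
\end{proof}

\section{Examples and optimality}\label{sec:5}

From now on $V=0$, $E_\star=j^2\pi^2$ with $j>0$ odd, and $W=\sum_{n\text{ odd}}W_ne^{2\pi inx}$. Up to a phase, $\phi=e^{i\pi jx}$. From \eqref{eq:qs},
\begin{equation}\label{eq:free}
\nu=2\pi j,\qquad m=|W_j|,\qquad \fs=\frac{2m}{\nu^2},\qquad \fq=-\frac1{2\pi\nu}\sum_{n\ne-j}\frac{|W_n|^2}{n+j}.
\end{equation}
If $W$ is even and $W_j>0$, then $\phi=e^{i\pi jx}$ and $S(-x)=\sigma_3S(x)\sigma_3$. In that case $\sigma_3F(-x)\sigma_3$ and $\sigma_3\bK\sigma_3$ also satisfy the conditions of Lemma \ref{lem:floq}. By uniqueness, $\bK$ is diagonal, and the rotation in the proof of Theorem \ref{thm:2} is trivial.

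\subsection{Resonant walls}

\begin{lem}\label{lem:exist}
Let $m>0$. Let $\kappa$ be continuous, equal to $\pm1$ near $\pm\infty$, with $|\kappa|\le1$. Then $\Di$ is resonant for the wall $\kappa(\cdot/\ell)$, for an unbounded set of $\ell>0$.
\end{lem}

\begin{proof}
At $z=m$ the angle equation is $\nu\theta'=m(1-\kappa(y/\ell)\cos2\theta)$. We have $\theta^-=\pi/2$ to the left of the wall, and $\theta^+=0$ to its right. So $\Theta_0(m)$ is continuous in $\ell$ and at least $\pi/2+(\ell m/\nu)\int(1-|\kappa|)$, which tends to infinity with $\ell$. Apply Lemma \ref{lem:resonant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
It suffices to show that $\Gamma<0$ when $\Di$ is resonant. Take $j=1$ in \eqref{eq:free}, and group the terms $\pm n$ for $n\ge3$. This gives $\fq\ge-m^2/(8\pi^2)$, while $m\fs=m^2/(2\pi^2)$. Let $X=(1-\kappa)\alpha_1^2+(1+\kappa)\alpha_2^2$. Since $0\le(1-\kappa^2)|\alpha|^2\le2X$, we get $\Gamma\le-\frac{m^2}{4\pi^2}\int X$. If $X$ vanished identically, then $\alpha$ would be constant by \eqref{eq:thr}. This is impossible, because its two limits are non-zero and orthogonal.
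\end{proof}

For \eqref{eq:tanh} we have $\nu=2\pi$, $m=1$, $\fq=-1/(8\pi^2)$ and $\fs=1/(2\pi^2)$. The vector $\alpha=8^{-1/2}(1+\kappa,1-\kappa)^\top$ solves \eqref{eq:thr}. Its angle increases by $\pi/2$ along $\R$, so $\Theta_0(1)=\pi$ and $N=0$. The two integrals in \eqref{eq:Gamma} equal $4\pi/3$ and $\pi$. Hence $\Gamma=-1/(3\pi)$, and $2m\Gamma^2/\nu^2=1/(18\pi^4)$.

\subsection{Proof of Theorem \ref{thm:3}}
In parts (A) and (B) we take $j=3$ and
\begin{equation}\label{eq:W}
W=2\cos(6\pi x)+2A\cos(2\pi x)+2B\cos(14\pi x),\qquad A,B\in\R .
\end{equation}
By \eqref{eq:free},
\[
\nu=6\pi,\qquad m=1,\qquad \fs=\frac1{18\pi^2},\qquad \fq=-\frac1{12\pi^2}\Big(\frac16+\frac{3A^2}4-\frac{3B^2}{20}\Big).
\]
In particular, $\Di$ does not depend on $A$ or $B$.

\begin{proof}[Proof of \textup{(A)}]
1. By Lemma \ref{lem:exist}, we can fix a smooth resonant wall with $|\kappa|\le1$, equal to $\pm1$ near $\pm\infty$. Then $\Gamma$ is a non-constant affine function of $\fq$. Any $A,B$ with $\Gamma\ne0$ give $2N+2$ eigenvalues.

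The condition $\Gamma=0$ has the form $B^2=5A^2+\text{const}$. We impose it and let $|A|$ be large. By Theorem \ref{thm:2},
\[
\Gamma_\pm(\delta)=\Gamma_{2,\pm}\delta^2+O_A(\delta^3).
\]
We will find the leading behavior of $\Gamma_{2,\pm}$ as $|A|\to\infty$.

2. Write $z_\pm=\pm1+z_1\delta+z_{2,\pm}\delta^2+O_A(\delta^3)$. The edges $E_\pm(\delta)$ are the eigenvalues of $D_x^2+\delta W$ on even and odd antiperiodic functions that issue from $\psi=\sqrt2\cos3\pi x$ and $\psi=\sqrt2\sin3\pi x$. Let $G$ be the inverse of $9\pi^2-D_x^2$ on the orthogonal complement of its kernel. Third-order perturbation theory gives
\[
z_{2,\pm}=\av{\psi\,WGWGW\psi}-\av{W\psi^2}\av{(GW\psi)^2}.
\]
A term cubic in $(A,B)$ requires three frequency shifts from $\{\pm2\pi,\pm14\pi\}$ that add up to $0$ or $\pm6\pi$. The only possibilities are $3\pi\to\pi\to-\pi\to-3\pi$ and its reverse. Hence
\[
z_{2,\pm}=\pm\frac{A^3}{64\pi^4}+O(A^2).
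\]

3. In $\bK$ and $F$, the coefficient of $\zeta^a\tau^b$ is homogeneous of degree $b$ in $W$. The coefficient of $\tau^3$ in $\bK$ is diagonal, and it changes sign under conjugation by $J$. So it equals $-m_3\sigma_3/\nu$ for some $m_3\in\R$. The numbers $\fp,\fq,\fs,z_1$ do not depend on $A$. Thus the coefficient of $\delta^2$ in $\nu K(\delta,z_\pm,t)$ is
\[
z_{2,\pm}-m_3t^3\sigma_3+O(A^2).
\]
At $t=1$ it annihilates $\alpha_\pm(+\infty)$, and Step 2 then gives $m_3=A^3/(64\pi^4)+O(A^2)$. So this coefficient equals $m_3(\pm1-t^3\sigma_3)$ plus a polynomial in $t$ with coefficients $O(A^2)$. That polynomial annihilates $\alpha_\pm(+\infty)$ at $t=1$ and $\alpha_\pm(-\infty)$ at $t=-1$.

4. Apply \eqref{eq:T} twice, and write the averaged Hamiltonian as $\KK_0+\delta\KK_1+\delta^2\KK_2+O_A(\delta^3)$. The mean of $L$ vanishes at $\delta=0$. So $\KK_0$ and $\KK_1$ are given by \eqref{eq:Kedge}, and do not depend on $A$. The matrix $\nu\KK_2$ is the coefficient of Step 3 at $t=\kappa$, plus terms coming from $\delta\kappa'L$. These terms are compactly supported. They involve only the Taylor coefficients of $F$ of order at most two, so they are $O(A^2)$.

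The coefficient $\Gamma_{2,\pm}$ is the sum of a quantity determined by $\KK_0,\KK_1$ and of the first variation of the Wronskian in the direction $\KK_2$. As in \eqref{eq:var}, this variation is $\nu\int\alpha_\pm\cdot\KK_2\alpha_\pm$. Therefore
\[
\Gamma_{2,\pm}=\pm\frac{A^3}{64\pi^4}\int_\R\big((1-\kappa^3)\alpha_1^2+(1+\kappa^3)\alpha_2^2\big)\,dy+O(A^2).
\]
The integral is positive. For large positive $A$, both $\Gamma_{2,+}$ and $-\Gamma_{2,-}$ are positive, and Theorem \ref{thm:2} gives $2N+3$ eigenvalues for small $\delta$. For large negative $A$, both are negative, and there are $2N+1$.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
Take $B=0$ in \eqref{eq:W}, and let $\ell=3\pi^2/2$. Let $\kappa=0$ on $(-\ell,\ell)$ and $\kappa=\sgn y$ elsewhere. Then $\Theta_0(1)=\pi/2+2\ell/\nu=\pi$, so $N=0$ and $\Di$ is resonant. The state $\alpha$ is constant on each side of $(-\ell,\ell)$, and $|\alpha|^2=1/2$ everywhere. Hence
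\[
\Gamma=-(\fq+\fs)\ell=\frac{(3A^2-2)\ell}{48\pi^2}.
\]

Make the substitution of \S\ref{sec:jost} on each of the three intervals. There, $v'=JK(\delta,z,\kappa)v$ has constant coefficients. At $y_0=\pm\ell$, by Lemma \ref{lem:floq}, $v$ is multiplied by
\[
\Id+\delta J\,\II(WS)(y_0/\delta)+O(\delta^2).
\]
Define $\Gamma_\pm(\delta)$ by \eqref{eq:Gpm}; then \eqref{eq:edge} still holds. Expanding this finite product of matrices to first order gives \eqref{eq:first}, with $\kappa'$ replaced by unit masses at $\pm\ell$.

The diagonal entries of $\nu\II(WS)$ are $\II W+h$ and $\II W-h$, where $h=\II(W\cos6\pi x)$. Both $\II W$ and $h$ are odd, and $h\not\equiv0$ for every $A$. The vectors $\alpha(\ell)$ and $\alpha(-\ell)$ lie on the first and second coordinate axes. We obtain
\[
\Gamma_\pm(\delta)=\delta\big(\Gamma\pm h(\ell/\delta)\big)+O(\delta^2).
\]
Choose $A$ near $\sqrt{2/3}$ so that $0<|\Gamma|<\max h$. Let $\delta\to0$ along a sequence on which $h(\ell/\delta)$ is constant, equal to $\max h$, $0$ or $-\max h$. By \eqref{eq:count} and \eqref{eq:edge}, the number of eigenvalues is eventually $3$, $2$ or $1$, respectively.
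\end{proof}

\begin{proof}[Proof of \textup{(C)}]
1. Take $j=1$ and $W=2\cos2\pi x$. Let $\kappa$ be smooth and equal to $\pm(1-\pi^2/(2y^2))$ for large $\pm y$. Then $8m^2c^\pm=\nu^2$, and
\[
\Di^2-1=\nu^2D_y^2+\kappa^2-1+\nu\kappa'\sigma_1=\nu^2\Big(D_y^2-\frac1{4y^2}+O(|y|^{-3})\Big)\quad\text{near }\pm\infty .
\]
A potential that is eventually at least $-\frac1{4y^2}-\frac1{4y^2\log^2|y|}$ is non-oscillatory at energy $0$; see \cite{Hi,KT}. Applying this on each eigenspace of $\sigma_1$ shows that $\Di$ has finitely many eigenvalues in $(-1,1)$.

2. Fix a small $\delta$. In the open gap $\mu>0$, and $Q$ is integrable, so \eqref{eq:volt} still defines $v^+$ and $v^-$. Let $\theta^\pm(y,z)$ be their angles, normalized to tend to $\theta^\pm_\infty$ at $\pm\infty$. As before, they define a continuous matching phase that satisfies \eqref{eq:deriv} and detects the eigenvalues.

At $z=z_-$ and for large $y$,
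\[
K(\delta,z_-,\kappa(y))=\diag\big(\lambda+O(y^{-2}),\ gy^{-2}+O(y^{-4})\big),\qquad\lambda<0,
\]
for a constant $g$. By \eqref{eq:Kedge}, with $\fq+\fs=3/(8\pi^2)$,
\[
\lambda g=-\frac{\pi^2}2\,\p_t\det K(\delta,z_-,1)=\frac{2+4\delta(\fq+\fs)}8+O(\delta^2)>\frac14 .
\]
Since $\kappa'=O(y^{-3})$, there are $\lambda',g'>0$ with $\lambda'g'>1/4$, and $R$, such that the angle of any solution of \eqref{eq:slow} at $z=z_-$ satisfies
\[
-\theta'\ge\lambda'\cos^2\theta+g'y^{-2}\sin^2\theta,\qquad y\ge R .
\]
Equality would give the Pr\"ufer equation of the oscillatory Euler equation $u''+\lambda'g'y^{-2}u=0$. By comparison, $\theta(y)\to-\infty$.

3. Given $n$, we can therefore find $R'>R$ such that, for $z$ close to $z_-$, the angle of every solution decreases by at least $n\pi$ on $[R,R']$. For $z$ close to $z_-$ and $y\ge R$, we also have $\theta'<0$ whenever $\theta\in\pi\Z$. Hence $\theta^+(R',z)\ge\theta^+_\infty-\pi$, and $\theta^+(R,z)\ge\theta^+_\infty+(n-1)\pi$. It follows that $\theta^+(0,z)\to+\infty$ as $z\downarrow z_-$. The angle of $a^-(0)$ is increasing in $z$, so it stays bounded above in this limit. Thus $\Theta_\delta(z)\to-\infty$, and $\PP_\delta$ has infinitely many eigenvalues in $\GG_\delta$.
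\end{proof}

\appendix
\section{Expansion of the Floquet normal form}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:floq}]
1. Let $U'=JHU$ with $U(0)=\Id$. The matrix $U(1)$ is analytic in $(\zeta,\tau)$, is close to $\Id$, and has determinant one. So $U(1)=e^{JK_0}$ with $K_0$ small, symmetric and analytic. The function $F_0(x)=U(x)e^{-xJK_0}$ is periodic.

Any solution of \eqref{eq:floq} has the form $F(x)=U(x)Ce^{-xJ\bK}$ with $C=F(0)$. For small $\bK$, it is periodic exactly when $J\bK=C^{-1}JK_0C$, and then $F=F_0C$. The remaining conditions force $C=(\det\av{F_0})^{1/2}\av{F_0}^{-1}$. This proves existence, uniqueness and analyticity.

By \eqref{eq:S}, $H(x+1/2;\zeta,\tau)=J^\top H(x;\zeta,-\tau)J$. Uniqueness then gives the symmetry of $\bK$.

2. Let $F_n,\bK_n$ be the homogeneous parts of degree $n$ in $(\zeta,\tau)$. At first order, $F_1'=J(H-\bK_1)$, so $\bK_1=\av H$. The mean of $F_1$ is scalar and traceless, so $F_1=J\,\II H$. At second order, $F_2'=JHF_1-F_1J\bK_1-J\bK_2$. Taking the mean gives $\bK_2=\av{HJ\,\II H}$.

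3. Write $H=h_0+\Sigma(h)$, where $\nu h_0=(\zeta-\tau W)|\phi|^2$ and $\nu h=(\zeta-\tau W)\phi^2$. We use the identities
\[
J\Sigma(h)=-\Sigma(h)J=\Sigma(-ih),\qquad \Sigma(h)\Sigma(g)=\Re(\bar hg)+\Im(\bar hg)J,\qquad \av{f\,\II g}=-\av{g\,\II f}.
\]
They give
\[
\bK_2=\Im\av{\bar h\,\II h}+\Sigma\big(-2i\av{h_0\,\II h}\big).
\]
Terms that change sign under translation by $1/2$ have mean zero. What remains is
\[
\nu^2\av{\bar h\,\II h}=\zeta^2\av{\bar\phi^2\II(\phi^2)}+\tau^2\av{W\bar\phi^2\II(W\phi^2)},\qquad
\nu^2\av{h_0\,\II h}=-\zeta\tau\big\langle|\phi|^2\big(\II(W\phi^2)+W\II(\phi^2)\big)\big\rangle .
\]
This proves \eqref{eq:K2}, with the constants \eqref{eq:qs}.
\end{proof}

\end{document}
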